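\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\s}{\mathbf{s}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of Equilibrium Existence\\ in Two-Stage Facility Location Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-stage game in which facilities choose vertices of a graph and clients then split their weight among nearby facilities to minimize their maximum waiting time. Krogmann, Lenzner, Molitor and Skopalik proved that this game has the finite improvement property, and hence subgame perfect equilibria.

We give a shorter, self-contained proof. It rests on one counting inequality: a move that takes a facility to load at least $t$ reduces the total shortfall of all loads below $t$ by at least the mover's own shortfall. A single choice of $t$ then refutes any improvement cycle. The same lines cover joint moves of several facilities. Uniqueness of the equilibrium loads and the lexicographic potential of the original proof follow as corollaries.
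\end{abstract}

\section{Introduction}
Competitive facility location asks where rival firms settle when each of them wants as many customers as possible. In the classical models of \citet{hotelling} and \citet{downs}, customers go to the nearest firm. Once they also care about waiting times, as in the model of \citet{kohlberg}, they play a game of their own, and a firm can evaluate a location only through the equilibrium of that game.

\citet{klms} introduced such a two-stage game on graphs, the \emph{load balancing Two-Sided Facility Location Game (2-FLG)}. Their main existence result, Theorem~4 of their paper, states that improving moves of the facilities always terminate. The difficulty is that one move can make clients shift weight throughout the graph. The original proof controls these shifts by following a client from the old equilibrium to the new one, and it then compares sorted load vectors lexicographically.

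In this paper we show that neither step is needed. It suffices to add up the loads of the facilities that end below a threshold.

\subsection{Further Related Work}
The proof of \citet{klms} is the closest earlier work and the only proof of the theorem that we know. \citet{atomic} treat atomic clients of unit weight, again with sorted load vectors, combined with a decomposition into classes and a rounding scheme. For clients who minimize their total waiting time, equilibria can fail to exist \citep{total}. \citet{entropy} simplify existence proofs for related simultaneous-move games with an entropy potential, which they do not apply to the 2-FLG. For lexicographic potentials and coalitional moves in general, see \citet{hkm}.

For a fixed placement, the clients' problem is classical. Its equilibria are the balanced assignments of \citet{hajek}, who showed that they exist, have unique loads and minimize convex functions of the loads. They are closely related to the lexicographically optimal flows and bases of \citet{megiddo} and \citet{fujishige}. Our shortfall is the mirror image of the stop-loss transform, which \citet{as} characterize for balanced loads by a variational formula.

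Two further ingredients are borrowed. That lightly loaded facilities collect all the weight in their range underlies the minimum neighborhood sets of \citet{klms}, and their Lemma~7 already compares loads with the mover's new load. Refuting an improvement cycle by examining an extremal step is a standard device; see, e.g., \citet{milchtaich}.

\subsection{Model and Preliminaries}
An instance consists of a finite directed host graph $H=(V,E,w)$ with $n$ vertices and a set $\F=\{1,\dots,k\}$ of \emph{facilities}. Each vertex $v$ is a \emph{client} of weight $w(v)\ge 0$, and we write $w(X)=\sum_{v\in X}w(v)$. The original model has integer weights, which we need only for Theorem~\ref{thm:alg}.

In the first stage, the facilities choose a \emph{placement} $\s=(s_1,\dots,s_k)\in V^k$. The facilities in the \emph{shopping range} of client $v$, and the \emph{attraction range} of a set $T\subseteq\F$, are
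\[
N_\s(v)=\{j\in\F \mid s_j=v \text{ or } (v,s_j)\in E\},
\qquad
A_\s(T)=\{v\in V\mid N_\s(v)\cap T\neq\emptyset\}.
\]
Note that $A_\s(T)$ depends only on the locations of the facilities in $T$.

In the second stage, the clients choose shares $x_{vj}\ge0$. The distribution $x$ is \emph{feasible} for $\s$ if $x_{vj}=0$ for $j\notin N_\s(v)$, and $\sum_j x_{vj}=w(v)$ whenever $N_\s(v)\ne\emptyset$. Facility $j$ wants to maximize her \emph{load} $\ell_j=\sum_v x_{vj}$. Since facilities receive weight only from clients in range, every feasible distribution satisfies
\begin{equation}\label{eq:feasible}
\sum_{j\in T}\ell_j\le w(A_\s(T))\qquad\text{for all }T\subseteq\F.
\end{equation}
Client $v$ wants to minimize her cost $L_v=\max\{\ell_j\mid x_{vj}>0\}$, which is $0$ if she has no positive share. A feasible distribution is a \emph{client equilibrium} if no client can lower her cost by changing her own shares.

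Let $\sigma$ assign a client equilibrium to every placement, so that each placement determines a load vector. An \emph{improving move} of a nonempty set $M\subseteq\F$ is a change of placement that leaves the facilities outside $M$ in place and strictly raises the load of every member of $M$. The pair $(\s,\sigma)$ is a \emph{subgame perfect equilibrium (SPE)} if no single facility has an improving move from $\s$. The game has the \emph{finite improvement property (FIP)} if, for every such $\sigma$, all sequences of improving moves of single facilities are finite.\footnote{This is the property proved by \citet{klms}: facilities move, and clients respond with an equilibrium. Steps of individual clients cannot be counted, since one client with two facilities in range can halve the difference of their loads forever.}

\subsection{Our Contribution}
We prove that the load balancing 2-FLG has the FIP and always has a SPE (Theorem~\ref{thm:main}). The complete proof consists of Lemma~\ref{lem:balanced}, which is a standard description of client equilibria, the inequality in Lemma~\ref{lem:shortfall}, and a cycle argument of a few lines. Its only outside ingredient is that a continuous function on a nonempty compact set has a minimum. What we contribute is the use of the shortfall across \emph{different} placements, with a threshold read off from the cycle. This handles moves of coalitions at no extra cost.

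The rest of the paper is not needed for the theorem. It shows that the same tools recover the uniqueness of the loads, their computation within the time bound of \citet{klms}, and the lexicographic potential.

\section{Load Balancing Clients}
We call a feasible distribution \emph{balanced} if clients use only the least loaded facilities in their range, i.e., if $x_{vj}>0$ implies $\ell_j\le\ell_r$ for all $r\in N_\s(v)$. We first check that this describes the second stage.

\begin{lemma}\label{lem:balanced}
For every placement, the client equilibria are exactly the balanced distributions, and one exists.
\end{lemma}

\begin{proof}
Let $x$ be balanced. A client $v$ who changes her shares raises her share at some $r\in N_\s(v)$, so her new cost exceeds $\ell_r\ge L_v$. Hence, $x$ is a client equilibrium.

Let $x$ be feasible but not balanced, say $x_{vj}>0$ and $\ell_r<\ell_j$ with $r\in N_\s(v)$. If $v$ redirects a small fraction of each of her shares to $r$, then the load of $r$ stays below $\ell_j\le L_v$ and the loads of all other facilities she uses drop. Hence, $x$ is not a client equilibrium.

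For such an $x$, shifting a small amount of $v$'s weight from $j$ to $r$ also lowers $\sum_i\ell_i^2$. So a minimizer of this sum over the nonempty compact set of feasible distributions is balanced.
\end{proof}

\noindent Next, we measure how far the loads stay below a threshold. We write $z^+=\max\{z,0\}$.

\begin{definition}
The \emph{shortfall} of a load vector $\ell$ at a threshold $t$ is $D_t(\ell)=\sum_{j\in\F}(t-\ell_j)^+$.
\end{definition}

\noindent If all movers reach the threshold, then the shortfall drops by at least their own part of it:

\begin{lemma}\label{lem:shortfall}
Let the placements $\s$ and $\s'$ agree outside a set $M\subseteq\F$. Let $\ell$ be the loads of a feasible distribution for $\s$, and let $\ell'$ be the loads of a client equilibrium for $\s'$. If $\ell'_p\ge t$ for all $p\in M$, then
\[
D_t(\ell')\le D_t(\ell)-\sum_{p\in M}(t-\ell_p)^+.
\]
\end{lemma}

\begin{proof}
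Let $T=\{j\mid \ell'_j<t\}$. Under $\s'$, each client in $A_{\s'}(T)$ has a facility of load below $t$ in range, so by Lemma~\ref{lem:balanced} she spends all her weight on $T$. Thus,
\begin{equation}\label{eq:tight}
\sum_{j\in T}\ell'_j=w(A_{\s'}(T)).
\end{equation}
As $T$ is disjoint from $M$, we have $A_{\s'}(T)=A_\s(T)$. So \eqref{eq:feasible} and \eqref{eq:tight} give $\sum_{j\in T}\ell'_j\ge\sum_{j\in T}\ell_j$, and
\[
D_t(\ell')=\sum_{j\in T}(t-\ell'_j)\le\sum_{j\in T}(t-\ell_j)\le\sum_{j\notin M}(t-\ell_j)^+.\qedhere
\]
\end{proof}

\subsection{Existence of Subgame Perfect Equilibria}
To rule out a cycle, we only have to pick the right threshold.

\begin{theorem}\label{thm:main}
In the load balancing 2-FLG, every sequence of improving moves is finite, even if coalitions may move. In particular, the game has the FIP and a SPE exists.
\end{theorem}

\begin{proof}
Fix any $\sigma$; one exists by Lemma~\ref{lem:balanced}. There are finitely many placements, so an infinite sequence of improving moves contains a cycle. Let $t$ be the smallest load that any mover in this cycle has immediately after her move.

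With this $t$, Lemma~\ref{lem:shortfall} applies to every move of the cycle, so $D_t$ never increases. The mover who defines $t$ had a load below $t$ before her move, so that move strictly decreases $D_t$. But $D_t$ returns to its initial value around the cycle, a contradiction.

Hence, improving moves lead from any placement to a placement $\s$ that admits none, and $(\s,\sigma)$ is a SPE.
\end{proof}

\subsection{Facility Loads in Polynomial Time}
The proof above did not need the loads to be unique. That they are is another instance of Lemma~\ref{lem:shortfall}. It follows that Theorem~\ref{thm:main} remains true if the clients choose their equilibrium afresh after every move.

\begin{corollary}\label{cor:unique}
All client equilibria for a placement induce the same loads.
\end{corollary}

\begin{proof}
Suppose that two of them have loads $\ell$ and $\ell'$ with $\ell_p<\ell'_p$, and let $t=\ell'_p$. Lemma~\ref{lem:shortfall} with $M=\{p\}$ gives $D_t(\ell')<D_t(\ell)$. With $M=\emptyset$ and the roles exchanged, it gives $D_t(\ell)\le D_t(\ell')$, a contradiction.
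\end{proof}

\noindent The shortfall also yields Theorem~3 of \citet{klms} by the standard parametric cut method \citep[cf.][]{fujishige,ggt}. We use that a maximum flow, and so a minimum cut, in a network with $a$ vertices and $b$ arcs can be found in time $\mathcal{O}(ab)$ \citep{krt,orlin}.

\begin{theorem}\label{thm:alg}
For integer weights, the equilibrium loads of a placement $\s$ can be computed in time $\mathcal{O}(\log(Wk)\,nk^2(n+k))$, where $W=\max\{2,w(A_\s(\F))\}$.
\end{theorem}

\begin{proof}
Let $\ell$ be the equilibrium loads and $t\ge0$. By \eqref{eq:feasible}, every $T\subseteq\F$ satisfies
\[
g(T):=t|T|-w(A_\s(T))\le\sum_{j\in T}(t-\ell_j)\le D_t(\ell).
\]
By \eqref{eq:tight}, equality holds throughout for $T=\{j\mid\ell_j<t\}$. So every maximizer $T$ of $g$ makes the second inequality tight, which forces $\ell_j\le t$ for $j\in T$ and $\ell_j\ge t$ for $j\notin T$.

Join a source to each facility with capacity $t$, each facility to the clients in her range with infinite capacity, and each client $v$ to a sink with capacity $w(v)$. The cheapest cut with exactly the facilities $T$ on the source side has capacity $tk-g(T)$. Thus, one minimum cut, found in time $\mathcal{O}(nk(n+k))$, yields a maximizer of $g$. For each facility $p$, bisection with $\mathcal{O}(\log(Wk))$ cuts therefore confines $\ell_p\in[0,W]$ to an interval shorter than $1/k^2$.

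By \eqref{eq:tight}, the loads below any threshold sum to an integer, and hence so do the loads equal to $\ell_p$. So $\ell_p$ is a fraction with denominator at most $k$. Distinct such fractions differ by at least $1/k^2$, so trying all $k$ denominators identifies $\ell_p$.
\end{proof}

\section{Comparison with the Lexicographic Potential}
Besides the existence and uniqueness of equilibrium loads, the proof of \citet{klms} has three parts. Their Lemmas~1--4 restrict the values that a load can take. Their Lemma~7 shows that every facility who loses load through a move ends at or above the mover's new load. Their Theorem~4 turns this into a lexicographic increase of the sorted load vector.

The first part can be dropped from their proof as well, since there are only finitely many placements. The real saving lies in the other two. Lemma~7 is a statement about each individual facility. Its proof selects the losers of least new load, finds a client who has shifted weight away from them, and applies the equilibrium condition before and after the move. Lemma~\ref{lem:shortfall} needs only a sum, follows no client, and uses the equilibrium condition only after the move. The comparison of sorted vectors is replaced by one number that is monotone around the cycle.

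The potential itself is not lost:

\begin{corollary}\label{cor:lex}
Every improving move lexicographically increases the vector of loads sorted in nondecreasing order.
\end{corollary}

\begin{proof}
Let $a$ and $b$ be the sorted loads before and after the move, and let $t_0$ be the least new load of a mover. By Lemma~\ref{lem:shortfall}, $D_t(b)\le D_t(a)$ for all $t\le t_0$, strictly for $t=t_0$. So $a$ and $b$ differ, say first at index $i$. Suppose that $b_i<a_i$ and let $t=\min\{t_0,a_i\}$. Only indices below $i$ contribute to $D_t(a)$, so $D_t(b)\ge D_t(a)+(t-b_i)^+$. This contradicts the strict inequality if $t=t_0$, and the weak one if $t=a_i$.
\end{proof}

\section{Conclusion and Future Work}
The stability of the load balancing 2-FLG comes down to one fact: the facilities below a load threshold already receive all the weight they can reach, so their total cannot have been larger before others moved. The proof uses neither the graph structure nor the symmetry of the facilities. Theorem~\ref{thm:main} therefore also holds when each facility chooses her attraction range from her own nonempty family of client sets.

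Like the original argument, ours gives no polynomial bound on the number of improving moves. We do not know whether a SPE can be found in polynomial time, and the shortfall may be a useful measure of progress for this question.

\end{document}
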